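# Exact Parton Distributions from Momentum Fluctuations in the Proton

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Gaussian rest-frame model for the parton distributions in hadrons is solved in closed form with all its kinematic constraints, for any parton mass, remnant mass threshold and probe momentum. The model is then extended to any number of off-shell partons sharing the hadron four-momentum, and the many-parton integrals are reduced to one-dimensional ones. With $n$ light spectators the distributions fall as $(1-x)^{2n-1}$, whereas the earlier analytical expressions fall linearly for every hadron. Sea distributions, Mellin moments and a bound on intrinsic charm are obtained from the solution.

## 1 Introduction

Perturbative QCD predicts how parton distributions change with the hard scale, but it needs their $x$-shape at a starting scale $Q_0\sim1$ GeV as input. This input is usually a fitted function, which says little about the bound state.

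Edin and Ingelman [1] obtained it instead from Gaussian fluctuations of the parton four-momentum in the hadron rest frame, keeping only those that give an allowed final state. They imposed the constraints by Monte Carlo. Together with Torokoff [2] they gave an analytical valence distribution, with masses and transverse momenta neglected. The most complete expression known to us is that of Alwall and Ingelman [3], and the same valence model underlies the later work [4]. It includes transverse momentum and the parton mass, but has two limitations. First, it holds only for an infinitely energetic probe and a remnant with no mass threshold. Second, the remnant is structureless, so that every distribution in every hadron vanishes linearly at $x=1$, as noted for the proton in [3].

Here both limitations are removed. The original model is solved without approximation in eq. (6). Its many-parton extension is solved in eq. (13), with the closed form (17) as a special case.

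Two known ideas enter the extension. The power $(1-x)^{2n-1}$ is the spectator counting rule [5], and it also arises from on-shell light-front phase space [6,7]. Our reduction of the integrals is the $2\times2$ case of the derivative principle for Hermitian random matrices [8], applied to weights of the type studied in [9]. What is new is the solution for off-shell partons with confinement-scale widths. All that is needed is derived below.

## 2 The model

A hadron of mass $M$ and four-momentum $p$ is at rest. A probe $q$ hits a parton $k$ of mass $m$, giving a scattered parton $j=k+q$ and a remnant $r=p-k$. We write $k_\pm=k_0\pm k_z$ and $x=k_+/p_+$. The probe has $q_\perp=0$, $q_->0$ and $q_+q_-=-Q_0^2$. The final state $P=p+q$ then has

$$P_+=M-Q_0^2/q_->0,\qquad P_-=M+q_-,\qquad W^2=P_+P_- .$$

In [1,2] the parton momentum has the weight

$$G(k)=\exp\left(-\frac{(k_0-m)^2+\mathbf k^2}{2\sigma^2}\right),\tag{1}$$

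where $\sigma$ is of the order of the inverse hadron size. An allowed final state has $j$ and $r$ of positive energy and

$$m^2\le j^2<W^2,\qquad r^2>\mu^2 .\tag{2}$$

The threshold $\mu$ is set by the partons in the remnant, and is zero in [3,4].

We use units where $2\sigma=1$, except where $\sigma$ is shown. With

$$y=r_+=M(1-x),\qquad z=r_-,\qquad t=k_\perp^2,\qquad a=M-m,$$

the weight factorizes,

$$G=g(y)\,g(z)\,e^{-2t},\qquad g(s)=e^{-(s-a)^2}.\tag{3}$$

The parton distribution is $f(x)=\mathcal N F(y)$, where $F(y)=\int dz\,dt\,G$ is taken over the allowed region. The constant $\mathcal N$ is fixed by the number sum rule for quarks and by the momentum sum rule for gluons. Four-momentum integrals use the measure $dr_+dr_-d^2r_\perp/\pi$.

### 2.1 Valence partons with exact kinematics

Define

$$z_0=\frac{\mu^2}{y},\qquad z_2=P_--\frac{m^2}{P_+-y},\qquad z_1=\frac{yz_0+(P_+-y)z_2}{P_+},\tag{4}$$

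$$D(z',z'';\kappa,\zeta)=e^{\kappa^2+2\kappa(\zeta-a)}\left[\operatorname{erf}(z''-a+\kappa)-\operatorname{erf}(z'-a+\kappa)\right].\tag{5}$$

The exact valence distribution is then

$$\boxed{F(y)=\frac{\sqrt\pi}{4}\,g(y)\Big[D(z_0,z_2;0,0)-D(z_0,z_1;y,z_0)-D(z_1,z_2;y-P_+,z_2)\Big]}\tag{6}$$

for $0<y<P_+$ and $z_0<z_2$, and it is zero otherwise.

To derive this, note that $j$ and $r$ both lie in the forward light cone. Hence $0<y<P_+$, and the condition $j^2<W^2=j^2+r^2+2j\cdot r$ is automatic. Since $r^2=yz-t$ and $j^2=(P_+-y)(P_--z)-t$, the other two conditions in (2) read

$$0\le t<T(z)=\min\{\,y(z-z_0),\ (P_+-y)(z_2-z)\,\}.\tag{7}$$

At fixed $x$ the allowed region is thus a triangle in the $(z,t)$ plane, with base $[z_0,z_2]$ and apex at $z=z_1$. The $t$ integral gives $\frac12(1-e^{-2T})$, and $T$ is linear in $z$ on each side of $z_1$. Completing the square gives

$$\int_{z'}^{z''}dz\,g(z)\,e^{-2\kappa(z-\zeta)}=\frac{\sqrt\pi}{2}D(z',z'';\kappa,\zeta),$$

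which yields the three terms in (6).

For $q_-\to\infty$ at fixed $Q_0$ and $0<x<1$, only the first entry in (7) remains. We call the result $F_\infty$. In terms of $\tilde\sigma=\sigma/M$, $x_m=m/M$ and $\tilde\mu=\mu/M$ it is

$$\begin{aligned}f(x)\propto{}& \exp\left(-\frac{(x-x_m)^2}{4\tilde\sigma^2}\right)\operatorname{erfc}\left(\frac{\tilde\mu^2/(1-x)-1+x_m}{2\tilde\sigma}\right)\\&-\exp\left(\frac{2\tilde\mu^2-(1-x_m)^2}{4\tilde\sigma^2}\right)\operatorname{erfc}\left(\frac{\tilde\mu^2/(1-x)-x+x_m}{2\tilde\sigma}\right).\end{aligned}\tag{8}$$

Setting $\mu=0$ reproduces eq. (5) of [3]. The case $\mu>0$ covers, for example, the light quarks in strange and charmed hadrons, which were treated by Monte Carlo in [1].

The regions for finite and infinite $q_-$ coincide for $z<z_1$, and the $t$ integral is at most $\frac12$. Therefore, where (6) applies,

$$0\le F_\infty-F\le\frac{\sqrt\pi}{4}\,g(y)\operatorname{erfc}(z_1-a),\qquad z_1=xq_-+O(1).\tag{9}$$

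At fixed $x$ the unnormalized distribution approaches its limit faster than any power of $1/q_-$. This quantifies the statement in [1] that the value of $q_-$ is unimportant once it is large.

Integrating over $z$ alone gives the transverse momentum dependence,

$$f(x,t)\propto g(y)\,e^{-2t}\left[\operatorname{erf}\Big(z_2-\frac{t}{P_+-y}-a\Big)-\operatorname{erf}\Big(z_0+\frac ty-a\Big)\right]_+,\tag{10}$$

where $[\,\cdot\,]_+$ is the positive part. The bracket decreases with $t$, so $\langle k_\perp^2\rangle<2\sigma^2$ at every $x$. The value $2\sigma^2$, which was compared with the primordial transverse momentum in [1,2], is therefore a strict upper limit.

### 2.2 Valence partons with a resolved remnant

We now let the remnant consist of $n$ spectators, $r=\ell_1+\dots+\ell_n$, and require each of them to lie in the forward light cone. Spectator $i$ has a spherically symmetric weight $\rho_i(\ell_i)$. The remnant weight is the four-dimensional convolution $R=\rho_1*\dots*\rho_n$, and for $q_-\to\infty$

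$$F(y)=\int dz\,dt\;G\,R,\qquad 0<y<M .$$

The original model has $n=1$ and a constant weight on the allowed region. For light spectators we take

$$\rho_i(\ell)=\left(1+\frac{\ell^2}{2\sigma_i^2}\right)\exp\left(-\frac{(\ell_0-e_i)^2+\boldsymbol\ell^2}{2\sigma_i^2}\right)\theta(\ell_0)\,\theta(\ell^2),\tag{11}$$

with individual widths $\sigma_i$ and central energies $e_i$. The prefactor is a model choice. In an unrestricted Gaussian, $\ell_+$ and $\ell_-$ are independent. The light-cone cut destroys this property and the prefactor restores it.

The $(4n-1)$-dimensional integral for $F$ can now be expressed through the ordinary one-dimensional convolution

$$H=h_1*\dots*h_n,\qquad h_i(s)=s\,e^{-(s-e_i)^2/4\sigma_i^2}\,\theta(s).\tag{12}$$

For any $n$, $\sigma_i$ and $e_i$ the result is

$$\boxed{F=\Phi[g],\qquad \Phi[w](y)=B(\infty)A(y)-A(\infty)B(y)}\tag{13}$$

where

$$A(y)=\int_0^y ds\,w(s)H'(s),\qquad B(y)=\int_0^y ds\,w(s)H(s).$$

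The derivation has three steps.

*(i) Spherical symmetry.* A spherically symmetric weight depends only on $\alpha=r_0-|\mathbf r|$ and $\beta=r_0+|\mathbf r|$. Evaluating (3) with $\mathbf r$ along the $z$ axis gives $G=g(\alpha)g(\beta)$. From $\alpha+\beta=y+z$ and $\alpha\beta=yz-t$ we have

$$z=\alpha+\beta-y,\qquad t=(y-\alpha)(\beta-y).$$

At fixed $y$, the condition $t>0$ becomes $\alpha<y<\beta$ and the Jacobian is $\beta-\alpha$. Hence

$$F(y)=\int_0^y d\alpha\int_y^\infty d\beta\;(\beta-\alpha)\,g(\alpha)g(\beta)\,R(\alpha,\beta).\tag{14}$$

*(ii) Removal of the transverse momenta.* Let a bar denote integration over $d^2r_\perp/\pi$. Regarding $R$ as a function of $r_0$ and $r^2$,

$$\bar R(y,z)=\int_{-\infty}^{yz}dr^2\;R\big(r_0=\tfrac12(y+z),\,r^2\big).$$

The operator $\partial_y-\partial_z$ leaves $r_0$ fixed and acts only on the upper limit. It therefore returns $z-y$ times $R$ at $r_\perp=0$, that is

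$$(\beta-\alpha)\,R(\alpha,\beta)=(\partial_\alpha-\partial_\beta)\,\bar R(\alpha,\beta).\tag{15}$$

Integration over the transverse momentum commutes with convolution, so $\bar R=\bar\rho_1*\dots*\bar\rho_n$ in the two light-cone variables. Up to this point the $\rho_i$ are arbitrary. Eqs. (14) and (15) thus also eliminate all transverse integrals for massive spectators or plain truncated Gaussians.

*(iii) Factorization.* With $\lambda=1/2\sigma_i^2$ and $d=\ell_+\ell_-$,

$$\int_0^d dt\,\big[1+\lambda(d-t)\big]e^{-\lambda t}=\Big[-(d-t)e^{-\lambda t}\Big]_0^d=d .$$

The weights (11) therefore have $\bar\rho_i=h_i(\ell_+)h_i(\ell_-)$. It follows that $\bar R=H(y)H(z)$, and (15) becomes

$$(\beta-\alpha)R=H'(\alpha)H(\beta)-H(\alpha)H'(\beta).\tag{16}$$

Inserting this in (14) gives

$$F=A(y)\,[B(\infty)-B(y)]-B(y)\,[A(\infty)-A(y)],$$

which is (13). No property of $g$ was used. Any probed-parton weight of the form $w(\alpha)w(\beta)$ gives $\Phi[w]$, provided the integrals converge.

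For a valence quark in the proton, $n=2$ and $H$ is explicit in error functions. With $e_i=0$ and a common width $2\sigma_i=b$, for example,

$$H(s)=\frac14e^{-s^2/2b^2}\left[\sqrt{\frac\pi2}\,b\,(s^2-b^2)\operatorname{erf}\Big(\frac{s}{\sqrt2\,b}\Big)+b^2s\,e^{-s^2/2b^2}\right].$$

**A remnant with no new parameters.** If the spectator weights are constant in the forward cone, $\sigma_i\to\infty$, then $h_i=s\,\theta(s)$ and $H=s^{2n-1}/(2n-1)!$. Substituting $s=M(1-\xi)$ in (13) gives

$$\boxed{f(x)=\mathcal N\int_x^1d\xi\,(\xi-x_0)\,\omega(\xi),\qquad \omega(\xi)=(1-\xi)^{2n-2}\exp\left(-\frac{(\xi-x_m)^2}{4\tilde\sigma^2}\right)}\tag{17}$$

with $x_0=\int_{-\infty}^1\xi\,\omega\,d\xi\big/\int_{-\infty}^1\omega\,d\xi$. Both $f$ and $x_0$ are finite combinations of Gaussians and error functions with polynomial coefficients. The expression of [3] is the case $n=1$. The only additional input is the number of spectators.

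This case can also be solved at finite $q_-$. By (16), $R\propto(r^2)^{2n-2}$, so consider more generally $R=(r^2-\mu^2)^\nu/\nu!$ for an integer $\nu\ge0$. The polynomial

$$\Pi(s)=\frac12\sum_{l=0}^\nu\left(-\frac12\right)^{\nu-l}\frac{s^l}{l!}$$

obeys $2\Pi+\Pi'=s^\nu/\nu!$. With $S=y(z-z_0)$, the $t$ integral over the triangle (7) is therefore $\Pi(S)-e^{-2T}\Pi(S-T)$. Since $S-T$ vanishes for $z<z_1$ and equals $P_+(z-z_1)$ for $z>z_1$,

$$\begin{aligned}F=g(y)\bigg[&\int_{z_0}^{z_2}dz\,g(z)\,\Pi\big(y(z-z_0)\big)-\Pi(0)\int_{z_0}^{z_1}dz\,g(z)\,e^{-2y(z-z_0)}\\&-\int_{z_1}^{z_2}dz\,g(z)\,e^{-2(P_+-y)(z_2-z)}\,\Pi\big(P_+(z-z_1)\big)\bigg].\end{aligned}\tag{18}$$

Each term is a finite sum of $\kappa$-derivatives of (5), and $\nu=0$ gives (6).

**All partons on an equal footing.** The probed parton may itself be given a weight of the form (11), with width $\sigma$ and central energy $m$. The $n+1$ partons then have a single joint probability distribution, proportional to $\delta^4(p-\sum k_i)\prod\rho_i(k_i)$.

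The probed parton is in the forward cone when $\beta<M$, and $k^2=(M-\alpha)(M-\beta)$. Its weight is thus a sum of two products, and

$$F=\Phi[w_1]+2\,\Phi[w_2],\qquad w_1=g(s)\,\theta(M-s),\qquad w_2=(M-s)\,w_1 .\tag{19}$$

Every configuration now has $0<x_i<1$ and $\sum x_i=1$. The momentum sum rule therefore holds identically in each Fock state, and need not be imposed through the gluon normalization. When all widths become infinite, (19) tends to $x(1-x)^{2n-1}$, which agrees with the massless parton gas of [6].

### 2.3 Behaviour at large $x$

The power at $x=1$ does not depend on the choice (11). Let $\Psi(\ell_1,\dots,\ell_n)\ge0$ be the total weight of a configuration with all spectators in the forward cone, including the probed parton and any veto. Assume that

$$\Psi\le C\Big(1+\sum_i\ell_{i-}\Big)^{-2n-1},$$

and that $\Psi$ has a limit $\Psi_0(z_1,\dots,z_n)$ when all $\ell_{i+}\to0$, for almost all values $z_i=\ell_{i-}$. Then

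$$\lim_{y\to0}\frac{F(y)}{y^{2n-1}}=\frac1{(2n-1)!}\int_0^\infty\prod_{i=1}^n z_i\,dz_i\;\Psi_0 .\tag{20}$$

To see this, put $\ell_{i+}=y\eta_i$ and $\ell_{i\perp}=\sqrt{y\eta_iz_i}\;\mathbf b_i$. The cone conditions become $|\mathbf b_i|<1$, and

$$\frac{F(y)}{y^{2n-1}}=\int\delta\Big(1-\sum_i\eta_i\Big)\prod_i\eta_i\,d\eta_i\;z_i\,dz_i\;\frac{d^2b_i}{\pi}\;\Psi .$$

The bound on $\Psi$ is integrable in this measure, so the limit can be taken inside. The $\eta$ integral equals $1/(2n-1)!$, which proves (20).

The weights behind (13), (17) and (19) satisfy the assumptions and give a positive limit. So do plain Gaussians truncated to the forward cone. With the smallest number of spectators allowed by the quantum numbers, we obtain:

| Parton | $n$ | Unresolved remnant [2,3] | Resolved remnant |
|---|---|---|---|
| valence quark in the pion | 1 | $1-x$ | $1-x$ |
| valence quark in the proton | 2 | $1-x$ | $(1-x)^3$ |
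| gluon in the proton | 3 | $1-x$ | $(1-x)^5$ |

The model contains no spin, so the helicity-dependent corrections to these powers [5] are absent.

### 2.4 Sea partons

In [1,2] a sea parton is a valence parton of a virtual pion, and the pion momentum follows from the same model with $m=m_\pi$ and a width $\sigma_\pi$:

$$f_{\rm sea}(x)=\int_x^1\frac{d\xi}{\xi}\,f_{\pi/p}(\xi)\,f_{q/\pi}(x/\xi).\tag{21}$$

Both factors are now explicit. If the recoiling baryon must have at least the nucleon mass, $f_{\pi/p}$ is given by (6) or (8) with $\mu=m_N$. If it is treated as three light spectators, $f_{\pi/p}$ is given by (13) or (17) with $n=3$.

The second treatment is consistent with the counting above. Suppose that the two factors vanish with the powers $2n_1-1$ and $2n_2-1$. The substitution $\xi=1-(1-x)\eta$ shows that (21) vanishes with the power $2(n_1+n_2)-1$. For $n_1=3$ and $n_2=1$ this gives $(1-x)^7$, just as (20) does for the four spectators in $|uudq\bar q\rangle$.

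## 3 Proton structure function

In [1] the Monte Carlo distributions were fitted to a conventional function before being evolved to obtain $F_2(x,Q^2)$. This step can be avoided, since DGLAP evolution acts on Mellin moments and these follow directly from (17). For ${\rm Re}\,N>0$, interchanging the two integrations gives

$$\int_0^1dx\,x^{N-1}f(x)=\frac{\mathcal N}{N}\,(V_{N+1}-x_0V_N),\qquad V_N=\int_0^1d\xi\,\xi^N\omega(\xi).\tag{22}$$

For $m=0$,

$$V_N^{(0)}=\frac12\sum_{l=0}^{2n-2}(-1)^l\binom{2n-2}{l}(2\tilde\sigma)^{N+l+1}\,\gamma\Big(\frac{N+l+1}2,\frac1{4\tilde\sigma^2}\Big),$$

where $\gamma$ is the lower incomplete gamma function. For $m\neq0$, expanding the term linear in $\xi$ in the exponent gives

$$V_N=e^{-x_m^2/4\tilde\sigma^2}\sum_{l\ge0}\frac{1}{l!}\Big(\frac{x_m}{2\tilde\sigma^2}\Big)^lV^{(0)}_{N+l},$$

which converges since $|V^{(0)}_{N+l}|\le1$. The moments of the sea (21) are products of two factors of the form (22).

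Eq. (17) has a simple limit for large $\tilde\sigma$. The Gaussian then tends to one on $[0,1]$ and $x_0\to-\infty$, so that each valence quark has

$$f(x)\to2n(1-x)^{2n-1},\qquad\langle x\rangle\to\frac1{2n+1}.\tag{23}$$

For the pion this gives $xf=2x(1-x)$ and leaves one third of the momentum to gluons, both of which were noticed in [2]. For the proton it gives $u_v=8(1-x)^3$ and a gluon share of $2/5$. These are close to the gluon share of 39% found in [1], and to the form $8(1-x)^{2.8}$ quoted in [3] for $0.3\lesssim x\lesssim0.9$. The limit is approached early: for $n=2$, $m=0$ and $\tilde\sigma=1/2$, eq. (22) gives $x_0=-0.69$ and $\langle x\rangle=0.20$.

These are comparisons with earlier fitted model curves. We have made no fit to data, and the widths of [1,3] would have to be refitted for $n>1$.

## 4 Intrinsic charm

It was found in [2] that the charm distribution is sensitive to the kinematic constraints. The exact solution shows how strong they are. We take $q_-\to\infty$, with energy conserved in the fluctuation and $x=k_+/p_+$. The remnant contains the charm antiquark, so $\mu\ge m_c>M$.

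In this case $f(x)$ is non-increasing for every non-negative spherically symmetric weight. Indeed, $\alpha\beta>\mu^2$ implies $\beta>M>y$. In (14), which holds with any such weight in place of $g(\alpha)g(\beta)R$, the only remaining $y$-dependence is then the upper limit of the $\alpha$ integral. Thus $F$ cannot decrease with $y$. The valence-like shape of Brodsky et al. [10], which rises as $x^2$, cannot be obtained in this way.

For the Gaussian (1) the fall is at least exponential. Whenever $\mu>M$,

$$\frac{d\ln f}{dx}\le-K,\qquad K=\frac{(\mu^2-M^2)(\mu^2+mM)}{2\sigma^2M^2}.\tag{24}$$

To prove this, substitute $z=z_0+s$ and $t=ys\eta$, so that

$$F_\infty=y\int_0^\infty s\,ds\int_0^1d\eta\;e^{E},\qquad E=-(y-a)^2-(z_0+s-a)^2-2ys\eta .$$

For $y\le M$ we have $\mu^2/y^2>1\ge\eta$, and hence

$$\partial_yE=2\varphi(y)+2s\Big(\frac{\mu^2}{y^2}-\eta\Big)\ge2\varphi(y),\qquad\varphi(y)=\frac{\mu^4}{y^3}-\frac{a\mu^2}{y^2}-y+a .$$

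Moreover $\varphi'=(\mu^2/y^3)(2a-3\mu^2/y)-1<0$, because $\mu^2/y>M\ge a$. The prefactor $y$ is increasing, so

$$\frac{d\ln F_\infty}{dy}\ge2\varphi(M)=2\Big(\frac{\mu^2}{M^2}-1\Big)\Big(\frac{\mu^2}{M}+m\Big).$$

Using $dy=-M\,dx$ and restoring the units gives (24).

It follows that $f(x+x_*)\le e^{-Kx_*}f(x)$. The fraction of charm quarks above $x_*$ is therefore at most $e^{-Kx_*}$, and $\langle x\rangle\le1/K$. With $m=\mu=1.4$ GeV and $\sigma=180$ MeV we get $K\approx62$, so $\langle x\rangle<0.017$, compared with $2/7$ in [10]. A larger threshold strengthens the bound.

A hard charm component thus requires a departure from these assumptions, such as the energy fluctuation schemes of [2] or a different normalization of $x$. The bound does not apply to such variants.

## 5 Conclusions and outlook

The Gaussian model of [1,2] has a closed solution with all its masses and kinematic constraints, including the transverse momentum dependence. The best earlier expression [3] is its limit for an infinite probe energy and a vanishing remnant threshold.

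The model remains solvable when the remnant is resolved into any number of off-shell spectators. This replaces the universal linear fall at large $x$ by the spectator counting powers for valence quarks, gluons and sea quarks, and in the simplest version it adds no continuous parameter. When all partons are treated alike, the momentum sum rule holds identically.

The spectator weights are model assumptions, and it remains to be tested whether they improve the description of $F_2$. Eq. (22) provides the input for such a fit. Spin effects and a Regge rise at small $x$ lie outside the present treatment.
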